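\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prob}[teo]{Problem}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\begin{document}

\title{Laplace equations of higher order and a problem on the inflections of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, going back to D. Perkinson, of classifying the smooth projective toric varieties whose osculating spaces have maximal dimension everywhere in order $k-1$ and nowhere in order $k$. We solve it for all $k\geq3$, in every dimension and for arbitrary monomial linear systems: these varieties are projective bundles with Veronese fibers. We also classify the smooth toric varieties whose osculating spaces have constant dimension up to a given order. In particular, the only ones without inflection points are the Segre-Veronese varieties.
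\end{abstract}

\section*{Introduction}

Several classical projective varieties can be recognized from the dimensions of their osculating spaces. This was proved for Veronese varieties in \cite{FKPT} and for balanced rational normal surface scrolls in \cite{BPT}. A variety whose general osculating space of order $k$ does not have maximal dimension is said to satisfy a Laplace equation of order $k$. Rational curves of degree less than $k$ covering the variety force such an equation. However, E. Togliatti found a projection of the sextic del Pezzo surface that satisfies an equation of order two and is not covered by lines \cite{To,Sh}. Monomial examples of this kind have been much studied because of their relation with the weak Lefschetz property (\cite{MMO,MM}).

In \cite{Pe}, D. Perkinson began the classification of the smooth toric varieties that satisfy a Laplace equation of order $k$ and whose osculating spaces of order $k-1$ have maximal dimension at every point. He treated surfaces and threefolds, and found projective bundles together with exceptional varieties such as Togliatti's. In arbitrary dimension, A. Lundman solved the problem for complete linear systems, in terms of Cayley polytopes \cite{Lu}. That hypothesis leaves out the projections, which are the source of all the exceptional examples. To our knowledge, the problem for arbitrary monomial systems has remained open in dimension at least four.

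In this paper we solve it in every dimension for all $k\geq3$. We prove that there are no exceptional varieties in these orders: the variety is a projective bundle whose fibers are Veronese varieties of degree $k-1$. We also find all of its Laplace equations of order $k$ (theorem \ref{main} and corollary \ref{classification}). The same statement is false for $k=2$ in every dimension greater than one, and we do not classify the exceptions in that order.

We then replace maximality by the weaker requirement that the osculating spaces of each order $j\leq k$ have constant dimension. We classify the smooth toric varieties with this property for every $k$, including $k=2$ (theorem \ref{constant}). Segre-Veronese varieties have it for all $k$ (see \cite{DRS}), and we deduce that no other smooth toric variety does.

Section 1 recalls the jet matrix of a monomial map and translates our hypotheses into interpolation conditions. Section 2 gives criteria for a smooth polytope to define a projective bundle. The two classifications are proved in sections 3 and 4, by comparing the jet matrices at the two ends of an edge. Section 5 contains the examples of order two.
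\\
\\
\noindent\textbf{Convention: }The ground field $\K$ is algebraically closed of characteristic zero, and $0\in\N$. The base of a bundle may be a point.

\section{The jet matrix of a smooth toric variety}

\begin{nota}
We use the following multi-index notation.
\begin{itemize}
\item For $\al,\be\in\N^n$, we write $\be\leq\al$ if $\be_i\leq\al_i$ for all $i$.
\item $|\al|=\al_1+\cdots+\al_n$ and $\Lambda_k=\{\al\in\N^n\mid|\al|\leq k\}$.
\item For $J\subset\{1,\ldots,n\}$, $|\al|_J=\sum_{j\in J}\al_j$. We say that $\al$ is \textit{supported in} $J$ if $|\al|_J=|\al|$.
\item $\binom{x}{\al}=\binom{x_1}{\al_1}\cdots\binom{x_n}{\al_n}$, a polynomial in $x$ with leading form $x^{\al}/\al!$.
\end{itemize}
\end{nota}

For $a\in\N^n$, we have $\binom{a}{\al}\neq0$ if and only if $\al\leq a$. Hence the matrix $\big(\binom{a}{\al}\big)_{a,\al\in\Lambda_k}$ is unitriangular. In particular, the points of $\Lambda_k$ impose independent conditions on polynomials of degree at most $k$.

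Let $A\subset\Z^n$ be a finite set that affinely generates $\Z^n$, and let $P$ be its convex hull. Let $X_A\subset\PP^{|A|-1}$ be the closure of the image of the monomial map $z\mapsto(z^a)_{a\in A}$ defined on $(\K^*)^n$.

\begin{defi}
We say that $A$ is \textit{smooth} if, for every vertex $v$ of $P$, the primitive vectors along the edges starting at $v$ form a basis $e_1,\ldots,e_n$ of $\Z^n$, and $v+e_i\in A$ for all $i$.
\end{defi}

This condition is equivalent to the smoothness of $X_A$. When it holds, $X_A$ is the toric variety of the normal fan of $P$ (see \cite[Chapter 5]{GKZ}). From now on $A$ is smooth. We do not assume that $A=P\cap\Z^n$.

The \textit{coordinates at} $v$ of the point $v+\sum x_ie_i$ are $x_1,\ldots,x_n$. In these coordinates $A$ becomes a subset $A_v\subset\N^n$, and the $e_i$ become the canonical basis. The variety $X_A$ is covered by copies of $\K^n$, one for each vertex, parametrized by $z\mapsto(z^a)_{a\in A_v}$. Their origins $p_v$ are the fixed points of the torus. The osculating space of order $k$ at the point $p$ with parameter $z$ is spanned by the columns of the \textit{jet matrix}
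\begin{equation}\label{jet}
\Big(\frac{1}{\al!}\frac{\partial^{\al}z^a}{\partial z^{\al}}\Big)_{a\in A_v,\,\al\in\Lambda_k}
=\Big(\binom{a}{\al}z^{a-\al}\Big)_{a\in A_v,\,\al\in\Lambda_k}.
\end{equation}

\begin{defi}
Let $r_k(p)$ be the rank of (\ref{jet}), so that the osculating space has dimension $r_k(p)-1$. We say that $X_A$ is:
\begin{itemize}
\item $k$\textit{-jet spanned at} $p$, if $r_k(p)=\binom{n+k}{n}$;
\item \textit{uninflected up to order} $k$, if the function $r_j$ is constant on $X_A$ for every $j\leq k$.
\end{itemize}
We denote by $I_k(A)$ the space of polynomials of degree at most $k$ that vanish on $A$.
\end{defi}

The relation between osculating spaces and interpolation on $A$ is due to Perkinson \cite{Pe}. We need it in the following form.

\begin{lem}\label{dictionary}
\begin{itemize}
\item[(i)] $X_A$ is $k$-jet spanned at every point if and only if $\Lambda_k\subset A_v$ for every vertex $v$.
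\item[(ii)] $X_A$ is $k$-jet spanned at no point if and only if $I_k(A)\neq0$.
\item[(iii)] $X_A$ is uninflected up to order $k$ if and only if, for every vertex $v$,
\begin{equation}\label{down}
\al\in\Lambda_k,\quad a\in A_v,\quad \al\leq a\quad\Longrightarrow\quad\al\in A_v.
\end{equation}
In that case, for every $v$ and every $j\leq k$, the polynomials $\binom{x}{\al}$ with $\al\in\Lambda_j\setminus A_v$ form a basis of $I_j(A)$.
\end{itemize}
\end{lem}
\begin{proof}
For $z\in(\K^*)^n$, rescaling rows and columns turns (\ref{jet}) into $\big(\binom{a}{\al}\big)$, whose kernel is identified with $I_k(A)$. Thus $r_k=\binom{n+k}{n}-\dim I_k(A)$ on the torus. At $z=0$ we get $r_k(p_v)=|A_v\cap\Lambda_k|$. The function $r_k$ is lower semicontinuous and torus invariant. Hence it attains its maximum on the torus and its minimum at some $p_v$. This proves (i) and (ii).

Suppose that $r_j$ is constant. The polynomials of degree at most $j$ vanishing on $A_v\cap\Lambda_j$ form a space of codimension $r_j(p_v)$. This space contains $I_j(A)$, so the two are equal. If $|\al|=j$ and $\al\notin A_v$, then $\binom{x}{\al}$ vanishes on $A_v\cap\Lambda_j$ and therefore on $A_v$. Letting $j$ range from $0$ to $k$ gives (\ref{down}).

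Conversely, (\ref{down}) says that $\binom{x}{\al}\in I_j(A)$ for all $\al\in\Lambda_j\setminus A_v$, $j\leq k$. So the maximum of $r_j$ is at most $r_j(p_v)$ for every $v$. Thus $r_j$ is constant and these polynomials form a basis.
\end{proof}

The elements of $I_k(A)$ are therefore the Laplace equations of order at most $k$ of $X_A$.

\section{Smooth polytopes and projective bundles}

\subsection{Changing coordinates along an edge}

The \textit{equation} of a facet of $P$ is the affine function with primitive integral linear part that vanishes on the facet and is non-negative on $P$. The coordinates at a vertex are the equations of the $n$ facets through it.

\begin{nota}\label{edge}
Fix a vertex $v$, with edge vectors $e_1,\ldots,e_n$ and coordinates $x_1,\ldots,x_n$.
\begin{itemize}
\item $\ell_i$ is the lattice length of the $i$-th edge, and $v_i=v+\ell_ie_i$ is its other endpoint.
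\item $y_i$ is the equation of the unique facet through $v_i$ that does not contain $v$. We write
$$y_i=\ell_i-x_i-\sum_{j\neq i}c_{ij}x_j,\qquad c_{ij}\in\Z.$$
\end{itemize}
The coordinates at $v_i$ are $y_i$ and the $x_j$, $j\neq i$. The corresponding edge vectors are $-e_i$ and the $e_j-c_{ij}e_i$.
\end{nota}

\begin{defi}
We write $i\sim j$ if $y_i=y_j$. The equivalence classes are called the \textit{blocks} at $v$. The $i$-th edge is \textit{free} if $c_{ij}\geq0$ for all $j\neq i$.
\end{defi}

\begin{rem}\label{blocks}
\begin{itemize}
\item[(a)] If $i\neq j$ and $i\sim j$, then $\ell_i=\ell_j$ and $c_{ij}=1$. We call this common length the \textit{size} of the block. The face spanned by the edges of a block $J$ is the simplex with vertices $v$ and $v_j$, $j\in J$. We denote it by $\Delta_J$.
\item[(b)] The integers $c_{ij}$ attached to the $i$-th edge are the same at both of its endpoints. If this edge is free, then $y_i\geq0$ shows that the maximum of $x_i$ on $P$ is $\ell_i$. By symmetry, so is the maximum of $y_i$.
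\end{itemize}
\end{rem}

\begin{lem}\label{inequality}
For $i\neq j$ we have $c_{ij}\ell_j\leq\ell_i$, with equality if and only if $i\sim j$.
\end{lem}
\begin{proof}
We have $\ell_i-c_{ij}\ell_j=y_i(v_j)\geq0$. Equality means that the facet $y_i=0$ passes through $v_j$. Since this facet does not contain $v$, that happens if and only if $y_i=y_j$.
\end{proof}

\subsection{Rulings}

The following notion is the polytope version of a primitive collection with sum zero that is disjoint from all other primitive collections. Its relation with projective bundles is due to Batyrev \cite{Ba}.

\begin{defi}
A \textit{ruling} of $P$ of \textit{dimension} $m\geq1$ and \textit{degree} $d$ is a set of $m+1$ facets such that their equations add up to the constant $d$, and every vertex of $P$ lies on exactly $m$ of them.
\end{defi}

\begin{pro}\label{bundle}
Let $R_1,\ldots,R_s$ be distinct rulings, of dimensions $m_1,\ldots,m_s$ and degrees $d_1,\ldots,d_s$.
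\begin{itemize}
\item[(i)] At each vertex, the facets of $R_t$ through it are indexed by a block $J_t$ of size $d_t$, whose edges are free. The blocks $J_1,\ldots,J_s$ are distinct.
\item[(ii)] $X_A$ is a locally trivial bundle with fiber $\PP^{m_1}\times\cdots\times\PP^{m_s}$ over a smooth projective toric variety. The bundle $\OO(1)$ restricts to $\OO(d_1,\ldots,d_s)$ on the fibers.
\end{itemize}
\end{pro}
\begin{proof}
Let $x_j=0$, $j\in J_t$, be the facets of $R_t$ through $v$. The remaining facet of $R_t$ has equation $y=d_t-\sum_{j\in J_t}x_j$. If $j\in J_t$, then $x_j(v_j)\neq0$. Hence $y(v_j)=0$ and $y_j=y$. If $j\notin J_t$, then $y(v_j)=d_t\neq0$. So $J_t$ is a block of size $d_t$ with free edges, and it determines $R_t$. This proves (i). In particular, distinct rulings have no common facet.

Moving along an edge of $J_t$ replaces one facet of $R_t$ by another, and keeps all the other facets. Let $\Sigma_0$ be the fan of $\prod\PP^{m_t}$ formed by the normals of the facets in the rulings. It spans a saturated sublattice $N_0$. Let $P_0$ be the face obtained by intersecting $m_t$ facets of each $R_t$. For a vertex $w$ of $P_0$, let $\sigma_w$ be the cone spanned by the normals of the facets through $w$ that belong to none of the $R_t$. The replacement rule shows that the maximal cones of the normal fan of $P$ are exactly the cones $\sigma_w+\tau$, with $\tau$ a maximal cone of $\Sigma_0$.

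Modulo $N_0$, the cones $\sigma_w$ and their faces map bijectively, together with their lattice points, onto the cones of the normal fan of $P_0$. A fan that is split in this way defines a locally trivial bundle over the toric variety of $P_0$, with fiber the toric variety of $\Sigma_0$ (\cite[Theorem 3.3.19]{CLS}). The degrees of $\OO(1)$ on the fibers are the lengths $d_t$ of the corresponding edges.
\end{proof}

We now give two ways of producing rulings. We say that an edge \textit{leaves} a facet if exactly one of its endpoints lies on it. Along such an edge, the equation of the facet increases by one at each lattice step.

\begin{lem}\label{criterion}
Let $J$ be a block of size $d$ at $v$ such that $c_{jh}=0$ for $j\in J$, $h\notin J$. Let $R$ be the set of facets $x_j=0$ and $y_j=0$, $j\in J$. Assume that every edge leaving a facet of $R$ has length at least $d$. Then $R$ is a ruling of degree $d$.
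\end{lem}
\begin{proof}
Let $m=|J|$. The set $R$ has $m+1$ elements, and their equations add up to $d$. Suppose that a vertex $w$ lies on $m$ of them, as $v$ does, and consider an edge at $w$. Either it is contained in these $m$ facets or it leaves one of them. In the second case, the equation of that facet is at least $d$ at the other endpoint, so the other $m$ equations vanish there. Since the graph of $P$ is connected, every vertex lies on $m$ facets of $R$. No vertex lies on all of them because $d>0$.
\end{proof}

\begin{lem}\label{short}
Assume that every edge of $P$ of length at most $d$ is free. Then every block of size $d$ is the block of a ruling.
\end{lem}
\begin{proof}
Let $J$ be such a block at $v$, and define $R$ as in lemma \ref{criterion}. By remark \ref{blocks} (b), the equation of each facet of $R$ has maximum $d$ on $P$. An edge leaving this facet has therefore length at most $d$, so it is free. By the same remark, its length is exactly $d$.

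It remains to exclude $c_{jh}>0$ for $j\in J$, $h\notin J$. In that case lemma \ref{inequality} gives $\ell_h<d$. Thus the $h$-th edge is free, and $0\leq c_{hj}d<\ell_h<d$. It follows that $c_{hj}=0$. Then the edge at $v_h$ leaving the facet $x_j=0$ has direction $e_j$, and it has length $d$. But $y_j(v_h+de_j)=-c_{jh}\ell_h<0$, a contradiction. We conclude by lemma \ref{criterion}.
\end{proof}

\section{Laplace equations of order at least three}

This section is devoted to the following problem, studied in \cite{Pe} for $n\leq3$ and solved in \cite{Lu} for $A=P\cap\Z^n$.

\begin{prob}\label{problem}
Classify the smooth varieties $X_A$ that are $(k-1)$-jet spanned at every point and $k$-jet spanned at no point.
\end{prob}

Throughout the section $k\geq3$, and $X_A$ is $(k-1)$-jet spanned at every point. By lemma \ref{dictionary}, $\Lambda_{k-1}\subset A_v$ for every vertex $v$. In particular, all edges have length at least $k-1$.

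\subsection{The space of equations}

\begin{teo}\label{main}
Let $R_1,\ldots,R_s$, $s\geq0$, be all the rulings of $P$ of degree $k-1$. Let $m_1,\ldots,m_s$ be their dimensions and $J_1,\ldots,J_s$ their blocks at a vertex $v$. Then the polynomials $\binom{x}{\ga}$, where $|\ga|=k$ and $\ga$ is supported in some $J_t$, form a basis of $I_k(A)$. In particular, $I_k(A)=I_k(P\cap\Z^n)$ and
$$\dim I_k(A)=\sum_{t=1}^s\binom{m_t+k-1}{k}.$$
\end{teo}

The proof takes three lemmas. Since every $Q\in I_k(A)$ vanishes on $\Lambda_{k-1}$, in the coordinates at any vertex it has the form
$$Q=\sum_{|\ga|=k}q_{\ga}\binom{x}{\ga}.$$
We denote $\Supp(Q)=\{\ga\mid q_{\ga}\neq0\}$. The \textit{degree of} $Q$ \textit{along} the $i$-th edge is its degree in $x_i$, that is, $\max\{\ga_i\mid\ga\in\Supp(Q)\}$. This is the degree of $Q$ on a general line parallel to the edge, so it does not depend on the chosen endpoint.

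We restrict $Q$ to lattice lines parallel to an edge, say the first one. For $\al=(\al_2,\ldots,\al_n)\in\N^{n-1}$ with $|\al|\leq k-1$, let $L_{\al}$ be the line $(x_2,\ldots,x_n)=\al$. Then
\begin{equation}\label{restriction}
Q|_{L_{\al}}=\sum_{\be\leq\al}\binom{\al}{\be}\,q_{(k-|\be|,\be)}\binom{x_1}{k-|\be|}.
\end{equation}
On this line $x_1+y_1=\lambda(\al)$, where $\lambda(\al):=\ell_1-\sum_{j\geq2}c_{1j}\al_j$. Since $\Lambda_{k-1}\subset A_{v_1}$, the points of $L_{\al}$ with $y_1=0,\ldots,k-1-|\al|$ belong to $A$. Hence
\begin{equation}\label{roots}
Q|_{L_{\al}}\mbox{ vanishes at }x_1=\lambda(\al)-u,\quad u=0,\ldots,k-1-|\al|.
\end{equation}

\begin{lem}\label{support}
Let $Q\in I_k(A)$, $\ga\in\Supp(Q)$, and $\ga_i>0$. Then:
\begin{itemize}
\item[(i)] $\ell_i=k-1$, and $c_{ih}\leq0$ for all $h\not\sim i$.
\item[(ii)] There exists $\ga'\in\Supp(Q)$, supported in the block of $i$, such that $\ga'_j\leq\ga_j$ for all $j\neq i$.
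\end{itemize}
\end{lem}
\begin{proof}
Assume $i=1$. Choose $\al\leq(\ga_2,\ldots,\ga_n)$ minimal such that $\ga':=(k-|\al|,\al)\in\Supp(Q)$. Let $d=k-|\al|\geq1$. By (\ref{restriction}), $Q|_{L_{\al}}=q_{\ga'}\binom{x_1}{d}$, whose roots are $0,\ldots,d-1$. Comparing with the $d$ roots in (\ref{roots}), we obtain $\lambda(\al)=d-1$.

Since $\ell_j\geq k-1$, lemma \ref{inequality} gives $c_{1j}\leq\ell_1/(k-1)$, and equality implies $j\sim1$. Therefore
$$d-1=\ell_1-\sum_{j\geq2}c_{1j}\al_j\ \geq\ \ell_1-\frac{\ell_1|\al|}{k-1}=\frac{\ell_1}{k-1}(d-1)\ \geq\ d-1.$$
Both inequalities are thus equalities. If $\al_j>0$, it follows that $j\sim1$ and $\ell_1/(k-1)=c_{1j}=1$. This proves (ii), and also that $\ell_1=k-1$ when $\al\neq0$. When $\al=0$, we have $\ell_1=\lambda(0)=k-1$ as well.

Finally, if $h\not\sim1$ then $c_{1h}\ell_h<\ell_1=k-1\leq\ell_h$. Hence $c_{1h}\leq0$.
\end{proof}

The next lemma is the only place where we use that $k\geq3$.

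\begin{lem}\label{twist}
Let $Q\in I_k(A)$ have degree $d\geq2$ along the $i$-th edge. Then $c_{ih}=0$ for all $h\not\sim i$.
\end{lem}
\begin{proof}
Assume $i=1$ and let $J$ be its block. Apply lemma \ref{support} (ii) to any $\ga\in\Supp(Q)$ with $\ga_1=d$. Since $|\ga'|=|\ga|$ and $\ga'_1\leq d$, we get $\ga'=\ga$. Thus every such $\ga$ is supported in $J$. Fix one of them, $(d,\al)$. Then $\lambda(\al)=k-1-|\al|=d-1$.

By lemma \ref{support} (i), we only need to exclude $c_{1h}<0$ for $h\notin J$. Suppose that this happens and consider the line $L_{\al+e_h}$. Notice that $|\al+e_h|=k-d+1\leq k-1$, and
$$\lambda:=\lambda(\al+e_h)=d-1-c_{1h}\geq d.$$
An index $\be\leq\al+e_h$ contributing to (\ref{restriction}) satisfies $|\be|\geq k-d$. If $|\be|=k-d$, then $\be$ is supported in $J$, so $\be=\al$. Otherwise $\be=\al+e_h$. Therefore
$$Q|_{L_{\al+e_h}}=q\binom{x_1}{d}+q'\binom{x_1}{d-1},\qquad q=q_{(d,\al)}\neq0,\quad q'=q_{(d-1,\al+e_h)}.$$
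This polynomial has degree $d$ and vanishes at $0,\ldots,d-2$. By (\ref{roots}), it also vanishes at $\lambda-u$ for $0\leq u\leq d-2$.

\noindent\textbf{Case I:} Suppose that $d\geq3$. Then $\lambda$ and $\lambda-1$ are roots, and both are at least $d-1$. This gives $d+1$ distinct roots, a contradiction. The lemma is thus proved whenever $d\geq3$.

\noindent\textbf{Case II:} Suppose that $d=2$. Since $\lambda$ is a root and $q\binom{\lambda}{2}\neq0$, we have $q'\neq0$. In other words, $\ga:=(1,\al+e_h)\in\Supp(Q)$. Apply lemma \ref{support} (ii) to $\ga$ and the index $h$. The vector $\ga-e_h$ is supported in $J$, which is disjoint from the block of $h$. So the only possibility is $\ga'=ke_h$. This argument applies to any equation, and shows that
\begin{equation}\label{implication}
\widetilde Q\in I_k(A),\quad \ga\in\Supp(\widetilde Q)\quad\Longrightarrow\quad ke_h\in\Supp(\widetilde Q).
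\end{equation}
In particular, $Q$ has degree $k\geq3$ along the $h$-th edge. By Case I and lemma \ref{support} (i), this edge is free and has length $k-1$. Hence $0\leq x_h\leq k-1$ on $P$, and $\binom{x_h}{k}\in I_k(A)$. But then $\widetilde Q=Q-q_{ke_h}\binom{x_h}{k}$ contradicts (\ref{implication}).
\end{proof}

\begin{lem}\label{pure}
Let $Q\in I_k(A)$ and let $J$ be a block at $v$. If some element of $\Supp(Q)$ is supported in $J$, then $J$ is the block of a ruling of degree $k-1$.
\end{lem}
\begin{proof}
By lemma \ref{support} (i), $J$ has size $k-1$ and $c_{jh}\leq0$ for $j\in J$, $h\notin J$. The restriction of $Q$ to the affine span of $\Delta_J$ has degree $k$. The edges of $\Delta_J$ have directions $e_i$ and $e_i-e_j$, with $i,j\in J$. The operators $\partial_i^2$ and $(\partial_i-\partial_j)^2$ span all the second partial derivatives in the variables indexed by $J$, so they cannot all annihilate this restriction. Therefore $Q$ has degree at least two along some edge of $\Delta_J$.

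We claim that $c_{jh}=0$ for $j\in J$, $h\notin J$. These integers do not depend on $j\in J$. If the edge just found contains $v$, the claim is lemma \ref{twist}. Otherwise it joins $v_i$ to $v_j$, for some $i,j\in J$. The facet through $v_j$ that does not contain $v_i$ is $x_i=0$. In the coordinates at $v_i$, its equation is
$$x_i=(k-1)-y_i-\sum_{l\in J\setminus\{i\}}x_l-\sum_{h\notin J}c_{ih}x_h.$$
So, for $h\notin J$, the integer attached to this edge and the index $h$ is $c_{ih}$. It is not equal to $1$, hence $h$ is not in the block of this edge at $v_i$. Lemma \ref{twist}, applied at $v_i$, gives $c_{ih}=0$.

Since all edges of $P$ have length at least $k-1$, lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
On $P$ we have $\sum_{j\in J_t}x_j\leq k-1$. Hence the polynomials in the statement vanish on $P\cap\Z^n$. They are linearly independent.

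Let $Q\in I_k(A)$. Subtracting a combination of these polynomials, we can assume that no element of $\Supp(Q)$ is supported in any $J_t$. If $Q\neq0$, lemma \ref{support} (ii) provides an element of $\Supp(Q)$ supported in a single block. By lemma \ref{pure}, that block is one of the $J_t$, a contradiction. Thus $Q=0$.
\end{proof}

\subsection{Solution of problem \ref{problem} for $k\geq3$}

\begin{coro}\label{classification}
Let $k\geq3$ and let $X_A$ be smooth and $(k-1)$-jet spanned at every point. The following statements are equivalent:
\begin{itemize}
\item[(a)] $X_A$ is $k$-jet spanned at no point.
\item[(b)] $P$ has a ruling of degree $k-1$.
\item[(c)] For some $m\geq1$, $X_A$ is a $\PP^m$-bundle over a smooth projective toric variety, and its fibers are embedded as Veronese varieties by $\OO_{\PP^m}(k-1)$.
\end{itemize}
\end{coro}
\begin{proof}
Lemma \ref{dictionary} (ii) and theorem \ref{main} show that (a) implies (b).

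Assume (b). Proposition \ref{bundle} gives a $\PP^m$-bundle such that $\OO(1)$ restricts to $\OO_{\PP^m}(k-1)$ on the fibers. The linear system induced on a fiber is still $(k-1)$-jet spanned. So it consists of at least $\binom{m+k-1}{m}$ independent sections, and it is complete. This gives (c).

Finally, $\OO_{\PP^m}(k-1)$ has fewer than $\binom{m+k}{m}$ independent sections. Hence no fiber is $k$-jet spanned at any point, and (c) implies (a).
\end{proof}

\begin{rem}
In terms of $A$, the answer to problem \ref{problem} for $k\geq3$ is the following. Take a smooth polytope $P$ with a ruling of degree $k-1$ and with no edge shorter than $k-1$. Then take any $A\subset P\cap\Z^n$ containing the copy of $\Lambda_{k-1}$ at each vertex. For $A=P\cap\Z^n$, the Cayley structure given by the ruling was found in \cite{Lu}. Theorem \ref{main} shows that the points near the vertices already force it.
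\end{rem}

\section{Osculating spaces of constant dimension}

In this section $k\geq1$ is arbitrary, and we no longer assume that $X_A$ is $(k-1)$-jet spanned.

\begin{teo}\label{constant}
A smooth variety $X_A$ is uninflected up to order $k$ if and only if there are distinct rulings $R_1,\ldots,R_s$, $s\geq0$, of degrees $d_1,\ldots,d_s<k$, such that at every vertex $v$,
\begin{equation}\label{corner}
A_v\cap\Lambda_k=\{\al\in\Lambda_k\mid|\al|_{J_t}\leq d_t\mbox{ for }t=1,\ldots,s\}.
\end{equation}
Here $J_t$ is the block of $R_t$ at $v$. In that case $X_A$ is a bundle with fiber $\prod\PP^{m_t}$, where $m_t$ is the dimension of $R_t$, and $\OO(1)$ restricts to $\OO(d_1,\ldots,d_s)$ on the fibers.
\end{teo}
\begin{proof}
Assume (\ref{corner}). Every $a\in A_v$ satisfies $|a|_{J_t}\leq d_t$ for all $t$, and so does every $\al\leq a$. Thus (\ref{down}) holds, and $X_A$ is uninflected up to order $k$.

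For the converse, take all the rulings of degree less than $k$. The inclusion $\subset$ in (\ref{corner}) is clear. By lemma \ref{free} below and lemma \ref{short}, the $J_t$ are all the blocks of size less than $k$. The other inclusion now follows from lemma \ref{missing} below. The last statement is proposition \ref{bundle}.
\end{proof}

In the next two lemmas $X_A$ is uninflected up to order $k$. For $r\leq k$, let $H_r$ be the space of homogeneous parts of degree $r$ of the elements of $I_r(A)$. This space of forms does not depend on a choice of origin. By lemma \ref{dictionary} (iii), at every vertex $v$,
\begin{equation}\label{monomial}
H_r=\langle\, x^{\al}\mid|\al|=r,\ \al\notin A_v\,\rangle,
\end{equation}
where each coordinate stands for its linear part.

\begin{lem}\label{free}
Every edge of length less than $k$ is free.
\end{lem}
\begin{proof}
Suppose that $\ell:=\ell_1<k$ and $c:=c_{1h}<0$. By (\ref{monomial}) at $v$ and at $v_1$, the space $H_{\ell+1}$ is spanned by monomials in both systems of coordinates. So it is stable under the operators $x_h\partial_h$ and $x_h(\partial_h-c\,\partial_1)$, and hence under $x_h\partial_1$.

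Since $(\ell+1)e_1\notin A_v$, we have $x_1^{\ell+1}\in H_{\ell+1}$. It follows that $x_1^{\ell}x_h\in H_{\ell+1}$, that is, $\ell e_1+e_h\notin A_v$. On the other hand, smoothness at $v_1$ gives $(\ell-c)e_1+e_h\in A_v$. This contradicts (\ref{down}).
\end{proof}

\begin{lem}\label{missing}
Let $\al\in\Lambda_k\setminus A_v$. Then there is a block $J$ at $v$ whose size is less than $|\al|_J$.
\end{lem}
\begin{proof}
We can assume that $\al$ is minimal, so that every $\be\leq\al$ other than $\al$ belongs to $A_v$. Let $i$ be an index with $\al_i>0$, and let $\lambda=\ell_i-\sum_{j\neq i}c_{ij}\al_j$.

When $x^{\al}\in H_{|\al|}$ is written in the coordinates at $v_i$, the monomial $y_i^{\al_i}\prod_{j\neq i}x_j^{\al_j}$ has coefficient $\pm1$. By (\ref{monomial}), $\al\notin A_{v_i}$, where $y_i$ is taken as the $i$-th coordinate. The point $\al-\al_ie_i\in A_v$ has $y_i=\lambda$ and $x_j=\al_j$ for $j\neq i$. So condition (\ref{down}) at $v_i$ gives
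\begin{equation}\label{lambda}
\lambda<\al_i.
\end{equation}

Now let $j\neq i$ with $\al_j>0$. At the point $\al-e_j\in A_v$ we have $0\leq y_i=\lambda-\al_i+c_{ij}$. Thus $c_{ij}>0$, and $c_{ji}>0$ by symmetry. If $i\not\sim j$, lemma \ref{inequality} would give both $\ell_j<\ell_i$ and $\ell_i<\ell_j$. Therefore $\al$ is supported in the block $J$ of $i$. Then $\lambda=\ell_i-|\al|_J+\al_i$, and (\ref{lambda}) says that $\ell_i<|\al|_J$.
\end{proof}

We record the two extreme cases of theorem \ref{constant}. The first one solves problem \ref{problem} for $k=2$ when the dimension of the osculating spaces is constant.

\begin{coro}\label{scroll}
Assume that the second osculating spaces of a smooth $X_A$ have constant dimension, less than $\binom{n+2}{2}-1$. Then $X_A$ is a $\PP^m$-bundle, $m\geq1$, with linearly embedded fibers.
\end{coro}
\begin{proof}
Since $r_1=n+1$ everywhere, $X_A$ is uninflected up to order two. As $r_2$ is not maximal, $\Lambda_2\not\subset A_v$. By (\ref{corner}), there is a ruling of degree one. Now apply proposition \ref{bundle}.
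\end{proof}

\begin{coro}
The osculating spaces of every order of a smooth $X_A$ have constant dimension if and only if $X_A$ is a Segre-Veronese variety.
\end{coro}
\begin{proof}
Suppose that they do. Fix a vertex $v$, and take $k$ such that $A_v\subset\Lambda_{k-1}$. Then $ke_i\notin A_v$ for all $i$. By (\ref{corner}), the blocks $J_t$ cover $\{1,\ldots,n\}$.

Let $\Pi=\{\al\in\N^n\mid|\al|_{J_t}\leq d_t\mbox{ for all }t\}$, so that $A_v=\Pi\cap\Lambda_k$. The set $\Pi$ has no element with $|\al|=k$, and hence none with $|\al|>k$. So $A_v=\Pi$, which defines the embedding of $\prod\PP^{m_t}$ by the complete linear system of $\OO(d_1,\ldots,d_s)$.

Conversely, a Segre-Veronese variety is homogeneous under a group of projective transformations, so every $r_k$ is constant on it.
\end{proof}

\section{Exceptions in order two}

We finish by showing that the hypothesis $k\geq3$ in corollary \ref{classification} cannot be removed, in any dimension $n\geq2$.

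\begin{exam}
Consider an irreducible reduced root system of rank $n\geq2$. Let $\be_1,\ldots,\be_n$ be its simple roots, $W$ its Weyl group, and $\rho$ the half-sum of the positive roots. Let $A=W\rho-\rho$, a subset of the root lattice.

The edge vectors at the vertex $0$ are $e_i=-\be_i$. The reflection in $\be_i$ sends $\rho$ to $\rho-\be_i$, so all the edges at $0$ have length one. Since $W$ acts transitively on the vertices, $A$ is smooth. In particular, $X_A$ is $1$-jet spanned at every point. The set $A$ lies on a sphere, so $X_A$ is $2$-jet spanned at no point.

The edge vectors at $v_i$ are the reflections in $\be_i$ of those at $0$. This gives $c_{ij}=\langle\be_j,\be_i^{\vee}\rangle$. As the Dynkin diagram is connected, for every $i$ some $c_{ij}$ is negative. Thus no edge is free, and $P$ has no ruling by proposition \ref{bundle} (i).
\end{exam}

For the root system $A_2$ this is Togliatti's surface. By theorem \ref{constant}, the dimension of the second osculating space is not constant on any of these varieties. We do not know a complete list of the exceptions of order two for $n\geq4$.

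\end{document}
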